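# The fundamental group scheme over a regular base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hai and dos Santos studied the fundamental group scheme of a projective scheme over a Henselian Japanese discrete valuation ring. Under reducedness and normality hypotheses they showed that it is strictly pro-finite, that its representations form a full subcategory of coherent sheaves, and that it classifies quasi-finite torsors. We prove these statements over every Dedekind domain, allowing non-reduced fibres, and over regular rings of any dimension with small absolute ramification. We also construct the fundamental group scheme over every two-dimensional regular ring and describe its representations on projective modules. In characteristic $p$ the hypotheses on the base are optimal.

## 1. Introduction

Base rings are Noetherian and group schemes are affine. Let $X$ be an $A$-scheme with a point $x\in X(A)$.

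A *pointed torsor* $(G,P)$ consists of a flat $A$-group scheme $G$, a right $G$-torsor $P\to X$, and a point $o\in P(A)$ above $x$. It is *finite* if $G$ is finite. A morphism $(G,P)\to(G',P')$ is a homomorphism together with an equivariant pointed $X$-morphism. If one exists, we say that $P$ *dominates* $P'$. Write $\operatorname{Tors}(G)$ for the set of isomorphism classes of pointed $G$-torsors.

Let $\operatorname{Rep}(G)$ be the category of representations on finite $A$-modules. Twisting by $P$ gives an exact faithful tensor functor $\theta_P:\operatorname{Rep}(G)\to\operatorname{Coh}(X)$.

A *fundamental group scheme* of $X$ is a cofiltered limit $(\Pi,\widetilde X)$ of finite pointed torsors such that
$$\operatorname{Hom}(\Pi,G)\to\operatorname{Tors}(G),\qquad \rho\mapsto\rho_*\widetilde X,$$
is bijective for every finite flat $G$. If the category of finite pointed torsors is cofiltered, its limit is a fundamental group scheme.

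### Previous results

Nori [No] treated connected reduced schemes over a field. For proper $X$, his *essentially finite* bundles are the bundles $\theta_P(V)$ with $P$ finite.

Over a Dedekind base, Antei, Emsalem and Gasbarri [AEG], correcting [Ga], proved existence when $X$ has reduced fibres or is normal. They left open the case of a general base, and that of an arbitrary integral $X$ over a Dedekind base [AEG, §1.1]. Antei [An] records the problem over regular bases of dimension at least two as open, and constructs a possibly non-flat substitute.

The strongest structural results I know are those of Hai and dos Santos [HS], who build on [MS]. Let $A$ be a Henselian Japanese discrete valuation ring. Let $X$ be irreducible, proper and flat, with geometrically reduced fibres and normal generic fibre.

* They construct a group $\Pi$ for which $\operatorname{Rep}(\Pi)$ is a full abelian subcategory of $\operatorname{Coh}(X)$. They prove that it is *strictly pro-finite*, that is, a limit of finite flat groups with faithfully flat transition maps [HS, §8].
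* Suppose also that $X$ is normal and projective and that the residue field is perfect. Then every bundle whose two fibres are essentially finite comes from $\Pi$. Moreover $\Pi$ classifies pointed quasi-finite torsors, and these reduce to finite torsors [HS, §§11–12].

### New results

Let $A$ be a domain with fraction field $K$, and let $X$ be proper over $A$. Call a vector bundle $E$ on $X$ *admissible* if $E_K$ is essentially finite and $E_s$ is numerically flat (see §2.4) for every point $s\in\operatorname{Spec}A$ of codimension one.

**Theorem A.** *Let $A$ be a regular domain of positive dimension. Let $X$ be a proper flat pointed $A$-scheme with $X_K$ connected and reduced. Assume one of the following.*

* **(I)** *$\dim A=1$, and $\mathcal O_X$ is integrally closed in $\mathcal O_X\otimes K$. This holds if $X$ is normal or has reduced fibres.*
* **(II)** *$\dim A=2$, and the fibres of $X$ are reduced.*
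* **(III)** *$\operatorname{char}K=0$; we have $p\notin\mathfrak p^{p-1}A_{\mathfrak p}$ for every prime $\mathfrak p$ of residue characteristic $p>0$; and the fibres of $X$ are geometrically reduced.*

*Then $X$ has a fundamental group scheme $(\Pi,\widetilde X)$. Put $\theta=\theta_{\widetilde X}$.*

1. *We have $\Pi=\varprojlim G_i$, where the $G_i$ are finite flat and $A[G_i]=A[\Pi]\cap K[G_i]$. In cases (I) and (III) the transition maps are faithfully flat, so $\Pi$ is strictly pro-finite. In case (II) they are faithfully flat over the points of codimension at most one.*
2. *The functor $\theta$ is an equivalence between representations of $\Pi$ on finite projective modules and admissible bundles.*
3. *In cases (I) and (III), $\theta:\operatorname{Rep}(\Pi)\to\operatorname{Coh}(X)$ is fully faithful.*
4. *Let $G$ be a flat group scheme, not necessarily of finite type, with $G_K$ finite. Then $\operatorname{Hom}(\Pi,G)\to\operatorname{Tors}(G)$ is bijective, and every pointed $G$-torsor is dominated by a finite one.*

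In the setting of [HS], this $\Pi$ is their group. Indeed, their category consists of the cokernels of maps between bundles trivialized by proper surjective morphisms. When $X_K$ is normal, such bundles are admissible, by the theorem of Antei–Mehta and Tonini–Zhang recalled in [HS, §5]. The converse follows from (2).

Thus case (I) removes the hypotheses that $A$ be local, Henselian and Japanese with perfect residue field, and that $X$ be projective. It requires only one of "normal" and "reduced fibres". It also weakens essential finiteness of the special fibre of a bundle to numerical flatness. Case (III) includes all domains smooth over $\mathbb Z[1/2]$, in every dimension.

Existence in dimension two does not need properness.

**Theorem B.** *Let $A$ be a regular domain of dimension at most two. Let $X$ be a connected flat pointed $A$-scheme, locally of finite type, with reduced fibres. Then the finite pointed torsors form a cofiltered category, so $X$ has a fundamental group scheme.*

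In characteristic $p$ there are converses.

**Theorem C.** *Let $A$ be a Noetherian $\mathbb F_p$-algebra with connected spectrum. Let $\mathscr X$ be the class of flat projective pointed $A$-schemes with geometrically connected and geometrically reduced fibres.*

1. *Every $X\in\mathscr X$ has a fundamental group scheme if and only if $A$ is regular of dimension at most two.*
2. *Every $X\in\mathscr X$ has a fundamental group scheme with $\theta$ fully faithful on $\operatorname{Rep}(\Pi)$ if and only if $A$ is regular of dimension at most one.*

*If $A$ is local with infinite residue field, both statements remain true for the class of smooth members of $\mathscr X$.*

For example, some smooth projective pointed scheme over $\overline{\mathbb F}_p[[a,b,c]]$ with connected fibres has no fundamental group scheme. Example 7.2 gives a negative answer to the question of [AEG] about integral schemes.

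**Sources of ideas.** Lemma 2.2 is Nori's argument, and the one-dimensional case of Proposition 3.2 is essentially in [AEG, §3]. Lemma 3.1 extends the acyclicity argument of [HS, §4] to arbitrary base rings. Using Grothendieck's existence theorem to prove finiteness comes from [HS, §6]. Reflexive hulls of representations are used as in [Th]. The smooth examples use the Godeaux–Serre method.

## 2. Preliminaries

### 2.1. Modules

Let $A$ be a normal domain. Tensoring $0\to A\to K\to\bigoplus_{\operatorname{ht}\mathfrak p=1}K/A_{\mathfrak p}$ with a flat module $M$ gives
$$M=\bigcap_{\operatorname{ht}\mathfrak p=1}M_{\mathfrak p}\subset M\otimes K.\tag{2.1}$$
For a finite torsion-free module $W$, the same intersection is $W^{\vee\vee}$.

If $A$ is regular of dimension at most two, the kernel of a map between flat modules is flat. In particular, duals of finite modules are projective.

Say that a flat $A$-scheme $X$ satisfies **(IC)** if $\mathcal O_X$ is integrally closed in $\mathcal O_X\otimes K$. Reduced fibres imply (IC). By (2.1) it suffices to check this over a discrete valuation ring with uniformizer $\pi$. If $b/\pi^n$ is integral and $n>0$, then $b$ is nilpotent modulo $\pi$, so $\pi$ divides $b$.

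### 2.2. Full torsors

Let $X$ be proper. Call a pointed torsor $P$ *full* if $H^0(P,\mathcal O_P)=A$. If $X$ is flat over a domain, then $P$ is full exactly when $P_K$ is, because the functions vanishing at $o$ form a torsion-free module.

**Lemma 2.1.** *Let $(G,P)$ be full.*

(a) *For any pointed torsor $(G',P')$ there is at most one pointed $X$-morphism $P\to P'$. Any such map is equivariant for a unique homomorphism $G\to G'$.*

(b) *If $H^0(P,\mathcal O_P\otimes M')=M'$, for instance if $M'$ is projective, then $\operatorname{Hom}_G(M,M')=\operatorname{Hom}_X(\theta_PM,\theta_PM')$.*

(c) *If $A=k$ is a field and $G$ is finite, every morphism $(G',P')\to(G,P)$ induces an injection $k[G]\to k[G']$.*

*Proof.* (a) Two such maps differ by a morphism $P\to G'$. This morphism is constant, and equals $1$ at $o$. Given one such map $f$, write $f(yg)=f(y)c(y,g)$. Since $H^0(P\times G,\mathcal O)=A[G]$, the cocycle $c$ depends only on $g$, and so is a homomorphism.

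(b) By descent, the right side consists of the equivariant maps $\mathcal O_P\otimes M\to\mathcal O_P\otimes M'$. By hypothesis each such map comes from a unique map $M\to M'$.

(c) Let $I\subset G$ be the image of $G'$. There is a map $P=P'\times^{G'}G\to I\backslash G$ whose restriction over $x$ is the quotient map. Hence $k[I\backslash G]\subset H^0(P,\mathcal O)=k$, and $I=G$. ∎

### 2.3. Pseudo-torsors and cores

A *pseudo-torsor* $(H,Q)$ consists of a possibly non-flat group scheme $H$ and a pointed $X$-scheme $Q$ with an $H$-action such that $Q\times_AH\to Q\times_XQ$ is an isomorphism. It is *finite* if $Q\to X$ is finite. In that case $H\cong x^*Q$ is finite.

Let $f:P\to Z$ be an equivariant map from a pointed $G$-torsor to an affine $G$-scheme, and put $z=f(o)$. Then $f^{-1}(z)$ is a pseudo-torsor under the stabilizer of $z$.

**Lemma 2.2.** *Suppose that $A$ is a field, $X$ is connected and reduced, and $G$ and $Z$ are finite. Then $f^{-1}(z)$ is a torsor.*

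*Proof.* The orbit $O$ of $z$ is a closed subscheme of $Z$ with open support. Its inverse image is $G$-stable, so it descends to a closed subscheme of $X$ with open support containing $x$. That subscheme is $X$, so $f$ factors through $O$. As $G\to O$ is faithfully flat, $f^{-1}(z)\to X$ has sections fppf-locally. ∎

Now let $X$ be proper and let $(\Gamma,T)$ be any pointed torsor. By flat base change, $\Gamma$ acts on $Z=\operatorname{Spec}H^0(T,\mathcal O_T)$. We call the pseudo-torsor attached to $T\to Z$ the *core* $(\Gamma^c,T^c)$. Thus $T^c$ is cut out by the global functions on $T$ that vanish at $o$. The core commutes with flat extension of $A$.

**Lemma 2.3.** *Let $X$ be proper, connected and reduced over a field $k$. Let $(G,P)\to(\Gamma,T)$ be a morphism with $G$ finite. Then $(\Gamma^c,T^c)$ is a full finite torsor. The group $\Gamma^c$ is contained in the image of $G$, with equality if $P$ is full.*

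*Proof.* By Lemma 2.2, $P^c$ is a torsor. If $P$ is not full, then $P^c\ne P$, so $G^c$ has smaller order than $G$. Repeating this, we may assume that $P$ is full.

Let $I$ be the image of $G$. The quotient $P_I=P\times^GI$ of $P$ is full, and $T=P_I\times^I\Gamma$. Therefore $H^0(T,\mathcal O)=k[I\backslash\Gamma]$. Since $I$ is finite, $I\backslash\Gamma$ is affine. It follows that $(\Gamma^c,T^c)=(I,P_I)$. ∎

### 2.4. Numerically flat bundles

A bundle on a proper $k$-scheme is *numerically flat* if its pull-back to every smooth projective connected $\bar k$-curve is semistable of degree zero. Equivalently, it and its dual are nef. We use the following standard facts.

* Numerical flatness is preserved by pull-backs, field extensions, duals, extensions, quotients by numerically flat subbundles, and tensor products (see [Ba] in characteristic $p$).
* A bundle trivialized by a proper surjective morphism is numerically flat.
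* On a connected scheme, a section of a numerically flat bundle that vanishes at one point vanishes at every point.

For the last fact, join points by chains of curves. A nonzero section of a semistable bundle of degree zero on a curve has no zeros.

## 3. From pseudo-torsors to torsors

**Lemma 3.1.** *Let $(A,\mathfrak m)\to B$ be a flat local map of Noetherian local rings, with $B/\mathfrak mB$ reduced. Let $B'$ be a finite $B$-algebra, flat over $A$, with $\operatorname{Spec}B'\to\operatorname{Spec}B$ surjective. Let $F$ be a finite $B$-module such that $F\otimes_BB'\cong M\otimes_AB'$ for a finite $A$-module $M$. Then*
$$\operatorname{Tor}_i^B(F,B')=0\quad(i>0),\qquad F^\vee\otimes_BB'\cong M^\vee\otimes_AB'.$$

*Proof.* Call a $B$-module *acyclic* if its higher Tor groups with $B'$ vanish. The module $\bar B=B/\mathfrak mB$ is acyclic, because $B$ and $B'$ are $A$-flat.

We show by induction that $F/\mathfrak m^nF$ is acyclic. If this holds for $n$, then
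$$(\mathfrak m^nF/\mathfrak m^{n+1}F)\otimes_BB'
=\ker\bigl(F/\mathfrak m^{n+1}F\otimes_BB'\to F/\mathfrak m^nF\otimes_BB'\bigr)
\cong(\mathfrak m^nM/\mathfrak m^{n+1}M)\otimes_AB'.$$
This is free over $B'/\mathfrak mB'$. So $\mathfrak m^nF/\mathfrak m^{n+1}F$ has constant fibre dimension over the reduced local ring $\bar B$. It is therefore free over $\bar B$, hence acyclic, and $F/\mathfrak m^{n+1}F$ is acyclic.

Let $L_\bullet$ be a resolution of $B'$ by finite free $B$-modules. A cycle of positive degree in $L_\bullet\otimes F$ is a boundary modulo every power of $\mathfrak m$. By Krull's intersection theorem it is a boundary. Thus $F$ is acyclic.

Dualizing a finite free presentation of $F$ gives an exact sequence
$$0\to F^\vee\to B^a\to B^b\to D\to0.$$
Obtain an $A$-module $D_0$ from $M$ in the same way. By Fitting's lemma, two presentation matrices of one module become equivalent after adding identity blocks and zero columns. Hence
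$$(D\oplus B^c)\otimes_BB'\cong(D_0\oplus A^{c'})\otimes_AB'$$
for some $c,c'$. By the first part, $D$ is acyclic. The four-term sequence therefore stays exact after tensoring with $B'$, and
$$F^\vee\otimes_BB'=\operatorname{Hom}_{B'}(F\otimes_BB',B')\cong M^\vee\otimes_AB'.\qquad∎$$

**Proposition 3.2.** *Let $A$ be a regular domain and let $X$ be flat and locally of finite type over $A$. Assume either that $\dim A\le1$ and (IC) holds, or that $\dim A=2$ and the fibres are reduced. Let $(H',P')$ be a finite pseudo-torsor whose generic fibre is a torsor. Then there are a finite pointed torsor $(H,P)$ and a morphism $(H,P)\to(H',P')$ which is an isomorphism over $K$.*

*Proof.* Suppose first that $\dim A\le1$. Let $H$ and $P$ be the schematic closures of the generic fibres. Then $H$ is a finite flat group acting freely on $P$, and $o\in P(A)$. The map $P\to P/H=\operatorname{Spec}_X\mathcal O_P^H$ is an $H$-torsor [SGA3, V.4.1]. The algebra $\mathcal O_P^H$ is finite over $\mathcal O_X$ and contained in $\mathcal O_X\otimes K$. By (IC), $P/H=X$.

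Now let $\dim A=2$. Regard $\mathcal B'=\mathcal O_{P'}$ as a sheaf on $X$, and put
$$\mathcal B=\mathcal B'^{\vee\vee},\qquad C=A[H']^{\vee\vee},$$
with duals over $\mathcal O_X$ and $A$ respectively. The module $C$ is projective. The sheaf $\mathcal B$ is coherent. It is also $A$-flat, being locally the kernel of a map between free $\mathcal O_X$-modules.

Let $\mathfrak p$ have height one. By the first case, $\mathcal B'\otimes A_{\mathfrak p}$ modulo $A$-torsion is locally free, so it equals $\mathcal B\otimes A_{\mathfrak p}$. Thus $C_{\mathfrak p}$ and $\mathcal B\otimes A_{\mathfrak p}$ are the coordinate algebras of the group and torsor constructed in the first case over $A_{\mathfrak p}$.

Apply (2.1) to the flat modules $A$, $C$, $C\otimes C$, $\mathcal B$ and $\mathcal B\otimes C$. It shows that all the structure maps extend over $A$. We obtain a finite flat group $H=\operatorname{Spec}C$ acting on the pointed scheme $P=\operatorname{Spec}_X\mathcal B$, with compatible maps to $H'$ and $P'$.

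It remains to show that $P$ is a torsor. The map $\varphi:P\to X$ is finite. It is surjective because its image contains the dense subset $X_K$. Since $P$ maps to the pseudo-torsor $P'$,
$$\varphi^*\mathcal B'\cong\mathcal O_P\otimes_AA[H'].$$
Apply Lemma 3.1 at each point of $X$. As $A[H']^\vee$ is projective, $\varphi^*(\mathcal B'^\vee)$ is locally free of constant rank. So $\mathcal B'^\vee$ has constant fibre dimension on the reduced scheme $X$. It is therefore locally free, and so is $\mathcal B$.

Finally, $\mathcal B\otimes_{\mathcal O_X}\mathcal B\to\mathcal B\otimes_AC$ is a map of $A$-flat sheaves which is bijective over each $A_{\mathfrak p}$ of dimension one. By (2.1) it is bijective. ∎

**Proof of Theorem B.** The category has finite products, so it suffices to equalize two morphisms $f,g:(G,P)\to(G',P')$. Let $\alpha,\beta$ be their homomorphisms. Define $\delta:P\to G'$ by $g(y)=f(y)\delta(y)$. This map is equivariant for the action $a\cdot h=\alpha(h)^{-1}a\beta(h)$. So $\delta^{-1}(1)$ is a finite pseudo-torsor under the equalizer of $\alpha$ and $\beta$.

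By (IC), idempotents on $X_K$ extend to $X$, so $X_K$ is connected. By Lemma 2.2, the generic fibre of $\delta^{-1}(1)$ is a torsor. Proposition 3.2 gives a finite pointed torsor equalizing $f$ and $g$. ∎

## 4. A maximum principle

In the next two statements, $R$ is a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$. For $F=\mathcal O_Y$, the first is a cohomological flatness statement of the kind proved in [Ra1].

**Lemma 4.1.** *Let $Y$ be proper and flat over $R$. Assume that $Y$ satisfies (IC) and that $Y_K$ is connected and reduced. Let $y\in Y(R)$, and let $F$ be a bundle with $F_k$ numerically flat. Then $H^0(Y_k,F_k)\to y^*F\otimes k$ is injective.*

*Proof.* We have $H^0(Y,\mathcal O)=R$, so $Y_k$ is connected by Zariski's connectedness theorem.

Let $\xi_1,\dots,\xi_r$ be the associated points of $Y_k$. Each local ring $(B,\mathfrak q)=\mathcal O_{Y,\xi_i}$ is a discrete valuation ring. Indeed, choose $c\in\pi^{-1}B\setminus B$ with $c\mathfrak q\subset B$. If $c\mathfrak q\subset\mathfrak q$, then $c$ is integral, contradicting (IC). So $c\mathfrak q=B$, and $\mathfrak q$ is generated by a nonzerodivisor.

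In particular, the $\xi_i$ are the generic points of $Y_k$. Normalize their valuations by $v_i(\pi)=1$. Extend $v_i$ to sections of bundles by taking the minimum over coordinates. Since $\mathcal O_Y/\pi^n$ has the same associated points for all $n\geq1$, a local section of a bundle tensored with $K$ is regular exactly when all the $v_i$ are nonnegative on it.

Let $0\ne h\in H^0(Y_k,F_k)$, with local lifts $\tilde h$. The number $\lambda=\min_iv_i(\tilde h)$ lies in $[0,1)$ and does not depend on the lifts. Write $\lambda=a/N$ with integers $a\ge0$ and $N>0$. Then $\pi^{-a}\tilde h^{\otimes N}$ is a regular local section of $F^{\otimes N}$.

Changing the lift changes this section by one whose valuations are all at least $1-\lambda>0$. So these sections glue on $(Y_k)_{\rm red}$ to a section of $F^{\otimes N}$. The glued section is nonzero at some $\xi_i$, hence at every point by §2.4. Evaluating at $y$ shows that $y^*\tilde h$ has valuation $\lambda<1$. Thus $y^*h\ne0$. ∎

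**Corollary 4.2.** *Let $X$ be proper and pointed over $R$, and let $F$ be a bundle with $F_k$ numerically flat. Let $Q\to X_K$ be finite, with $Q$ connected and $o\in Q(K)$ above $x$. If $\sigma\in H^0(Q,F)$ and $\sigma(o)\in x^*F$, then the local coordinates of $\sigma$ are integral over $\mathcal O_X$.*

*Proof.* Integrality descends along faithfully flat maps and is unaffected by nilpotents. Also, $Q$ is geometrically connected. So we may assume that $R$ is complete and that $Q$ is reduced.

Let $Y$ be the normalization of $X$ in $Q$. It is finite over $X$, because $R$ is a Nagata ring. It is $R$-flat, satisfies (IC), and has generic fibre $Q$. The point $o$ extends to $Y(R)$.

Let $n\ge0$ be minimal with $\pi^n\sigma\in H^0(Y,F)$. If $n>0$, the reduction of $\pi^n\sigma$ is nonzero and vanishes at $o$. This contradicts Lemma 4.1. ∎

For a bundle $E$ with $V=x^*E$, its *frame torsor* is the $\mathrm{GL}(V)$-torsor $\operatorname{Isom}(V\otimes\mathcal O_X,E)$, pointed by the identity.

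**Proposition 4.3.** *Under any of the hypotheses of Theorem A, let $T$ be the frame torsor of an admissible bundle $E$. Then $T^c$ is a finite pseudo-torsor whose generic fibre is a full torsor.*

*Proof.* Since $E_K$ is essentially finite, Lemma 2.3 shows that $Q=(T^c)_K$ is a full finite torsor. Let $n$ be its degree. Put
$$F=\mathcal Hom(V\otimes\mathcal O_X,E)\oplus\mathcal Hom(E,V\otimes\mathcal O_X).$$
The tautological isomorphism and its inverse define $\sigma\in H^0(T,F)$. Its local coordinates $\sigma_j$ generate $\mathcal O_T$ over $\mathcal O_X$. By Corollary 4.2, the $\sigma_j|_Q$ are integral over $\mathcal O_X\otimes A_{\mathfrak p}$ for every $\mathfrak p$ of height one.

View $\sigma|_Q$ as a section of $\mathcal O_Q\otimes\operatorname{Sym}F$, a locally free algebra of rank $n$ over $\operatorname{Sym}F_K$. Let
$$\chi(z)=z^n+c_1z^{n-1}+\dots+c_n,\qquad c_i\in H^0(X_K,\operatorname{Sym}^iF),$$
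be its characteristic polynomial.

The characteristic polynomial of an integral element has integral coefficients, and integral closure commutes with adjoining variables [Bo, Ch. V, §1]. So the coordinates of the $c_i$ are integral over each $\mathcal O_X\otimes A_{\mathfrak p}$. By (IC) and (2.1), $c_i\in H^0(X,\operatorname{Sym}^iF)$.

We can therefore form $\chi(\sigma)$ on all of $T$. Since $F|_T\cong x^*F\otimes\mathcal O_T$,
$$\chi(\sigma)\in H^0(T,\mathcal O_T)\otimes_A\operatorname{Sym}^n(x^*F).$$
By the Cayley–Hamilton theorem it vanishes at $o_K$, and hence at $o$. By the definition of the core, it vanishes on $T^c$.

Apply the algebra map $\operatorname{Sym}F\to\mathcal O_X$ given by the $j$-th local coordinate. This yields a monic equation for $\sigma_j|_{T^c}$. So $T^c\to X$ is finite. ∎

## 5. Proof of Theorem A in cases (I) and (II)

### Step 1. Construction of $\Pi$ and assertion (2)

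Let $T$ be a finite pointed torsor or the frame torsor of an admissible bundle. By Lemma 2.3 and Proposition 4.3, its core is finite and is generically a full torsor. Proposition 3.2 gives the following.

> $(*)$ Every finite pointed torsor, and the frame torsor of every admissible bundle, is dominated by a full finite torsor.

The rest of this step uses only $(*)$.

By Lemma 2.1(a), the isomorphism classes of full finite torsors $(G,P)$ form a partially ordered set. It is directed, by $(*)$ applied to products. Let $(\Pi,\widetilde X)$ be the limit. It is full, so it maps uniquely to each finite pointed torsor. Hence it is a fundamental group scheme. By Lemma 2.1(c) over $K$, the ring $A[\Pi]$ is the union of the rings $A[G]$.

Every representation of $\Pi$ comes from one of the groups $G$. So $\theta(V)$ is admissible when $V$ is projective. Conversely, if $E$ is admissible, then $\widetilde X$ dominates its frame torsor, and $E\cong\theta(x^*E)$. Together with Lemma 2.1(b), this proves (2).

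### Step 2. Assertion (1)

Fix a full finite torsor $(G,P)$ and put $C=A[\Pi]\cap K[G]$. This is the directed union of the rings $C'=A[G']\cap K[G]$, where $(G',P')$ runs over the full finite torsors dominating $P$.

The quotient $A[G']/C'$ is finite and torsion-free, so it embeds in a free module. Hence $C'$ is projective. Over each $A_{\mathfrak p}$ of dimension one, $C'$ is a direct summand and therefore a Hopf subalgebra. By (2.1), it is a Hopf subalgebra over $A$. Pushing $P'$ out to $\operatorname{Spec}C'$ gives a full finite torsor with generic fibre $P_K$. In particular, $C$ is a flat Hopf algebra. We claim that it is finite.

First fix $\mathfrak p$ of height one. Let $R$ be the completion of $A_{\mathfrak p}$, with uniformizer $\pi$ and fraction field $L$. The module $C_R=C\otimes R$ is flat of finite rank, so $C_R/\pi C_R$ is finite-dimensional. Its $\pi$-adic completion $\widehat C$ is therefore a finite free Hopf algebra over $R$.

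Push $\widetilde X$ out to $\operatorname{Spec}C$ and reduce modulo the powers of $\pi$. This gives a compatible system of finite pointed torsors mapping to the reductions of $P$. By Grothendieck's existence theorem [EGA, III, 5.1.4], it algebraizes to a morphism of pointed torsors
$$(\operatorname{Spec}\widehat C,\widehat P)\to(G_R,P_R).$$
Since $P_L$ is full, $L[G]\to\widehat C\otimes L$ is injective by Lemma 2.1(c). But $L[G]=C_R\otimes L$. So $C_R\to\widehat C$ is injective and $C_R$ is finite. By faithful flatness, $C_{\mathfrak p}$ is finite.

Next, by semicontinuity, $P_s$ is full for all $s$ in a dense open subset of $\operatorname{Spec}A$. This subset contains all but finitely many primes of height one. At a height-one prime $\mathfrak p$ in it, Lemma 2.1(c) shows that $k(\mathfrak p)[G]\to C'\otimes k(\mathfrak p)$ is injective for every $C'$. The dimensions are equal, so Nakayama's lemma gives $C_{\mathfrak p}=A_{\mathfrak p}[G]$.

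It follows that a single nonzero $a\in A$ satisfies $aC_{\mathfrak p}\subset A_{\mathfrak p}[G]$ at all primes of height one. By (2.1), $aC\subset A[G]$. This proves the claim, so $C$ equals one of the $C'$.

Call $(G,P)$ *saturated* if $A[G]=A[\Pi]\cap K[G]$. We have shown that every full finite torsor is dominated by a saturated one with the same generic fibre.

For a morphism $G'\to G$ between saturated groups, $A[G']/A[G]$ is torsion-free. So $k(s)[G]\to k(s)[G']$ is injective when $s$ has codimension at most one. An injection of commutative Hopf algebras over a field is faithfully flat. The fibrewise criterion for flatness now gives (1).

### Step 3. Assertion (3)

Assume (I), and let $(G,P)$ be saturated. We show that **every fibre of $P$ is full**.

Let $k=A/\mathfrak p$ with $\mathfrak p$ maximal, and put $E=\mathcal O_P=\theta(A[G])$. Suppose that
$$0\ne h\in H^0(P_k,\mathcal O)=H^0(X_k,E_k),\qquad h(o)=0.$$
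By Lemma 4.1, $x^*h\ne0$. So $h$, as a section of $E_k$, vanishes nowhere and spans a trivial line subbundle $\mathcal L$.

Let $E'\subset E$ be the inverse image of $\mathcal L$. It is a vector bundle, equal to $E$ away from $X_k$. Its fibre $E'_k$ is an extension of $\mathcal L$ by $E_k/\mathcal L$, and so is numerically flat. Thus $E'$ is admissible.

By (2), the image $W$ of $x^*E'\to A[G]$ is stable under $\Pi$. This image is the inverse image of $k\cdot x^*h\subset k[G]$, so all its elements vanish modulo $\mathfrak p$ at the identity. By stability under translation, $W$ maps to zero in $k[\Pi]$. But $k[G]\to k[\Pi]$ is injective, because $G$ is saturated. This contradicts $x^*h\ne0$.

Cohomology and base change now give $H^0(P,\mathcal O_P\otimes M)=M$ for every $A$-module $M$. The same holds on the limit $\widetilde X$. Lemma 2.1(b) proves (3).

### Step 4. Assertion (4)

Let $Q$ be a pointed torsor under a flat group $G$ with $G_K$ finite. At points $s$ of codimension one, $G_s$ is finite, because $A[G]$ is flat of finite rank.

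The regular representation $A[G]$ is the directed union of its finite subrepresentations $W$ [Se, §1.5]. Apply (2.1) to $A[G]$ and to $W^{\vee\vee}\otimes A[G]$. It shows that the projective module $W^{\vee\vee}$ is again a subrepresentation of $A[G]$. So $\mathcal O_Q$ is a filtered colimit of the admissible bundles $\theta_Q(W^{\vee\vee})$.

By (2), each of these bundles pulls back on $\widetilde X$ to a bundle of the form $V\otimes\mathcal O_{\widetilde X}$. Let $\mathcal Q$ be the pull-back of $\mathcal O_Q$ to $\widetilde X$. Since $\widetilde X$ is full, the algebra maps
$$H^0(\widetilde X,\mathcal Q)\otimes\mathcal O_{\widetilde X}\to\mathcal Q,\qquad H^0(\widetilde X,\mathcal Q)\to x^*\mathcal O_Q$$
are isomorphisms. The base point of $Q$ thus defines a pointed map $\widetilde X\to Q$. Lemma 2.1(a) gives $\operatorname{Hom}(\Pi,G)\cong\operatorname{Tors}(G)$.

The image of $A[G]\to A[\Pi]$ has finite rank, so it lies in $A[\Pi]\cap K[G_i]=A[G_i]$ for some $i$. Hence $Q$ is dominated by a finite torsor. ∎

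## 6. Proof of Theorem A in case (III)

**Lemma 6.1.** *Let $R$ be a discrete valuation ring of characteristic zero. If its residue characteristic is $p>0$, assume that its absolute ramification index is less than $p-1$. Then a homomorphism $G\to G'$ of finite flat $R$-groups which is generically an isomorphism is an isomorphism.*

*Proof.* If $G'$ is étale, the statement follows from normality of $G'$. This covers residue characteristic zero. For commutative groups of $p$-power order it is Raynaud's theorem [Ra2, Théorème 3.3.3].

In general, we may assume that $R$ is strictly Henselian. Let $N\subset G$ be the closure of the generic fibre of the identity component $G'^0$. That generic fibre is an étale $p$-group, so it is solvable. The closures of its derived series filter $N$ and $G'^0$, with commutative finite flat quotients. Raynaud's theorem applies to each quotient, so $N\cong G'^0$. Finally $G/N\cong G'/G'^0$ by the étale case. ∎

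Assume (III). Since $H^0(X,\mathcal O)=A$, the fibres of $X$ are geometrically connected. For every discrete valuation ring $R$ with $A\subset R\subset K$, the scheme $X_R$ satisfies (I).

**Proposition 6.2.** *Let $(\Gamma,T)$ be a pointed torsor such that $T_R$ is dominated by a finite torsor for every such $R$. Then $T$ has a pointed reduction $P$ to a finite flat closed subgroup of $\Gamma$, with all fibres $P_s$ full.*

*Proof.* For $s\in\operatorname{Spec}A$, let $M_s\subset\Gamma_s$ be the group of the core of $T_s$, formed over $k(s)$. At the generic point $\eta$, Lemma 2.3 shows that $M_\eta$ is finite. Let $n$ be its order.

Let $R$ have centre $s$ and residue field $k_R$. Dominate $T_R$ by a full finite torsor, and push that torsor out to the schematic image of its group in $\Gamma_R$. We obtain a full reduction $P_R\subset T_R$ to a finite flat subgroup $H_R$. By Lemma 2.3, $H_R$ is the closure of $M_\eta$ in $\Gamma_R$, and
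$$M_s\otimes k_R\subset H_R\otimes k_R.\tag{6.1}$$

For $s\neq\eta$, first take $R$ to be the ring of the order valuation of the regular local ring $A_s$. By (III), Lemma 6.1 applies to $R$. So $P_R$ is saturated by Step 2, and its special fibre is full by Step 3. By Lemma 2.3, (6.1) is then an equality. Hence $M_s$ has order $n$. Comparing orders, **(6.1) is an equality for every $R$**.

Let $C$ be the image of $A[\Gamma]\to K[M_\eta]$. Its localization at each prime $\mathfrak p$ of height one is the finite algebra of $H_{A_{\mathfrak p}}$. So the characteristic polynomials of its elements have coefficients in $A$. Thus $C$ lies in the integral closure of $A$ in the étale algebra $K[M_\eta]$, and is finite over $A$.

We show that $C$ is projective. The Grassmannian of locally free rank $n$ quotients of $C$ is projective over $A$, with generic fibre $\operatorname{Spec}K$. Let $S'$ be the closure of that generic point.

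Any $s'\in S'$ above $s\ne\eta$ is the centre of a discrete valuation ring $R$ of $K$ [EGA, II, 7.1.7]. The corresponding quotient of $C\otimes R$ is $R[H_R]$. By the equality in (6.1), $s'$ is the point defined by the quotient $k(s)[M_s]$, which depends only on $s$.

So $S'\to\operatorname{Spec}A$ is proper, birational and quasi-finite. As $A$ is normal, it is an isomorphism. Thus the torsion-free module $C$ of rank $n$ has a projective quotient of rank $n$, and is itself projective.

It follows that $H=\operatorname{Spec}C$ is a finite flat closed subgroup of $\Gamma$. The quotient $T/H$ is affine over $X$. The core of $T_K$ defines a section of it over $X_K$. This section extends over each $A_{\mathfrak p}$ of dimension one, by means of $P_{A_{\mathfrak p}}$. By (2.1), it extends over $X$.

Its inverse image in $T$ is a pointed $H$-torsor $P$. For each $s$, the core of $P_s$ is a full torsor contained in $T_s$. By Lemma 2.3 its group is $M_s$, which has order $n$. So this core is $P_s$, and $P_s$ is full. ∎

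By case (I), Proposition 6.2 applies to every pointed torsor whose group has finite generic fibre.

It also applies to the frame torsor $T$ of an admissible bundle $E$. Indeed, $T^c\to X$ is finite and surjective by Proposition 4.3, and it trivializes every $E_s$. So all the $E_s$ are numerically flat, and each $E_R$ is admissible.

This proves $(*)$. Step 1 therefore constructs $\Pi$ and proves (2). Assertion (4) follows from Proposition 6.2 and Lemma 2.1(a).

The finite torsors with all fibres full are cofinal. By Lemma 2.1(c) and the fibrewise criterion, the transition maps between their groups are faithfully flat. In particular, their coordinate rings are saturated in $A[\Pi]$. This gives (1). Assertion (3) follows as at the end of Step 3. ∎

## 7. Counterexamples

**Proposition 7.1.** *Let $A$ and $\mathscr X$ be as in Theorem C. Let $u:A^n\to A^m$ be linear, with kernel $N$. There is $X\in\mathscr X$ with the following properties.*

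(a) *If $X$ has a fundamental group scheme, then $N$ is projective.*

(b) *If moreover $\theta$ is fully faithful, then $\operatorname{im}u$ is projective.*

*If $A$ is local with infinite residue field, $X$ can be chosen smooth.*

*Proof.* **Construction.** On $\mathbb P^1=\mathbb P^1_A$, take the extension
$$0\to\mathcal O(-2)^m\to\mathcal F\to\mathcal O^n\to0$$
with class $u$. Then $H^0(\mathcal F)=N$. Consider the following schemes over $\mathbb P^1$:
$$Z\subset\mathcal G\subset\operatorname{Spec}\operatorname{Sym}\mathcal F\subset Y=\operatorname{Proj}\operatorname{Sym}(\mathcal F\oplus\mathcal O).$$
Here $\mathcal G$ is the Frobenius kernel of the vector group, and $Z=\operatorname{Spec}(\mathcal O\oplus\mathcal F)$ is the first infinitesimal neighbourhood of the zero section. Thus $H^0(Z,\mathcal O)=A\oplus N$.

Glue two copies of $Y$ along $Z$, obtaining
$$X_0=\operatorname{Spec}_Y(\mathcal O_Y\times_{\mathcal O_Z}\mathcal O_Y).$$
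This is finite over $Y$, hence projective. The sequence $0\to\mathcal O_{X_0}\to\mathcal O_Y^2\to\mathcal O_Z\to0$ consists of $A$-flat sheaves and stays exact after any base change. So $X_0\in\mathscr X$, with base point on the zero section above $0\in\mathbb P^1(A)$.

Glue the trivial $\mathcal G$-torsors on the two copies of $Y$ so that their unit sections differ on $Z$ by the inclusion $Z\to\mathcal G$. By Milnor patching of vector bundles [Fe, §2], this gives a pointed $\mathcal G$-torsor $P_0$ on $X_0$.

We prove (a) and (b) for any $X\in\mathscr X$ with the following property.

> $(\dagger)$ There are a map $X\to\mathbb P^1$, a $\mathcal G$-torsor $P$ on $X$, and a pointed $\mathbb P^1$-morphism $X_0\to X$ pulling $P$ back to $P_0$.

The scheme $X_0$ itself has this property.

**Proof of (a).** Every finite pointed torsor $Q$ on $Y$ has a unique pointed section. Indeed, the geometric fibres of $Y$ are smooth projective rational varieties, whose fundamental group schemes are trivial [No, Ch. II]. So $\mathcal O_Q$ is a fibrewise trivial bundle. Since $H^1(Y_s,\mathcal O)=0$, cohomology and base change give $\mathcal O_Q=H^0(Y,\mathcal O_Q)\otimes\mathcal O_Y$. This yields the section. It is unique because $H^0(Y,\mathcal O)=A$.

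Given a finite pointed $G$-torsor on $X$, compare on $Z$ its pointed sections over the two copies of $Y$. This gives an element of $G(A\oplus N)$, functorially in the torsor. If $X$ has a fundamental group scheme, we obtain in the limit an algebra map
$$\gamma:A[\Pi]\to A\oplus N.$$

Each $\nu\in N$ defines a homomorphism $\mathcal G\to\alpha_p$ over $\mathbb P^1$, and hence a pointed $\alpha_p$-torsor $\nu_*P$ on $X$. Let
$$\rho_\nu\in\operatorname{Hom}(\Pi,\alpha_p)\subset A[\Pi]$$
classify it. The classification is functorial in the group and compatible with products, so $\nu\mapsto\rho_\nu$ is $A$-linear. By the construction of $P_0$, we have $\gamma(\rho_\nu)=\nu$.

Thus $N$ is a direct summand of the flat module $A[\Pi]$. Being finite, it is projective.

**Proof of (b).** Let $\mathfrak m$ be a maximal ideal, $k=A/\mathfrak m$, and $\nu\in N\cap\mathfrak mA^n$. Since $H^0(\mathbb P^1_k,\mathcal F_k)\subset k^n$, the section $\nu$ vanishes on $\mathbb P^1_k$. So $\nu_*P$ is trivial on $X_k$.

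Let $\Pi$ act on $k^2$ by $\left(\begin{smallmatrix}1&\rho_\nu\\0&1\end{smallmatrix}\right)$. The associated sheaf is $\mathcal O_{X_k}^2$. By full faithfulness the representation is trivial, so $\rho_\nu\in\mathfrak mA[\Pi]$. Applying $\gamma$ gives $\nu\in\mathfrak mN$.

Hence $N\otimes k\to k^n$ is injective, that is, $\operatorname{Tor}_1^A(\operatorname{im}u,k)=0$. This holds for every $\mathfrak m$, so $\operatorname{im}u$ is projective.

**A smooth scheme satisfying $(\dagger)$.** Let $A$ be local with infinite residue field $k$. Let $e$ bound the dimensions of the tangent spaces of $X_{0,\bar k}$, and put $d=2e+1$.

Let $\mathcal G$ act on $\mathcal W=\mathcal F^\vee\oplus\mathcal O$ by $g(v,c)=(v+cg,c)$. Only the identity acts by a scalar. Let $w$ be the rank of $\mathcal W$. Choose $r>w+d$, a line bundle $L$ on $X_0$, and a surjection from $L^{\oplus r}$ onto the twist of $\mathcal W$ by $P_0$.

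Let $\mathbf P\to\mathbb P^1$ be the bundle of lines in $\mathcal Hom(\mathcal O^r,\mathcal W)$, and let $\mathbf P^\circ$ be the open set of surjective maps. The group $\mathcal G$ acts freely on $\mathbf P^\circ$. The complement has fibrewise codimension $r-w+1>d$.

The quotient $\mathbf P/\mathcal G=(|\mathbf P|,\mathcal O^{\mathcal G})$ is finite over the Frobenius twist $\mathbf P^{(p)}$, because $p$-th powers are invariant. So it is projective over $A$. Its open subscheme $\mathbf P^\circ/\mathcal G$ is smooth over $A$, since it has the smooth fppf cover $\mathbf P^\circ$.

The chosen surjection defines an equivariant map $P_0\to\mathbf P^\circ$. Together with an embedding $X_0\subset\mathbb P^l_A$, this gives a closed immersion
$$X_0\hookrightarrow U:=(\mathbf P^\circ/\mathcal G)\times\mathbb P^l\ \subset\ \overline U:=(\mathbf P/\mathcal G)\times\mathbb P^l.$$
The natural $\mathcal G$-torsor on $U$ restricts to $P_0$.

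Embed $\overline U$ in a projective space. Cut $\overline U_k$ successively by $\dim U_k-d$ general hypersurfaces of large degree containing $X_{0,k}$. Each section of $U_k$ is smooth, by the argument of [KA]:

* Away from $X_{0,k}$ the linear system gives an immersion, so Bertini's theorem applies.
* At a point of $X_{0,\bar k}$, failure of transversality imposes at least $d+1-e>\dim X_{0,k}$ linear conditions.

The boundary $\overline U_k\setminus U_k$ is disjoint from $X_{0,k}$ and has codimension greater than $d$. So the final intersection misses it.

As $X_0$ is flat and the degrees are large, the equations lift to hypersurfaces containing $X_0$. Their intersection with $\overline U$ lies in $U$ by properness, and is smooth over $A$ by the Jacobian criterion. Let $X$ be its connected component containing $X_0$. The Stein factorization of $X\to\operatorname{Spec}A$ is finite étale and connected and has a section. So the fibres of $X$ are geometrically connected, and $X$ satisfies $(\dagger)$. ∎

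**Proof of Theorem C.** The "if" statements follow from Theorem A and, for fields, from [No].

For the converses, apply Proposition 7.1 to a presentation $u$ of an arbitrary finite $A$-module. Under the hypothesis of (1), that module has projective dimension at most two. Under the hypothesis of (2), it has projective dimension at most one. By the Auslander–Buchsbaum–Serre theorem, $A$ is regular of dimension at most two, respectively one. ∎

**Example 7.2.** Condition (IC) cannot be omitted from case (I), even for existence. Let $A$ be a discrete valuation ring of characteristic $p$. Form $X$ from $\mathbb P^1_A$ by replacing the chart $\operatorname{Spec}A[t]$ with $\operatorname{Spec}A[\pi t,t^2,t^3]$. Then $X$ is integral, proper, flat and pointed, and $X_K=\mathbb P^1_K$.

The quotient $\mathcal O_{\mathbb P^1}/\mathcal O_X$ is $(A/\pi)\,t$, and Frobenius kills it. So $H^1(X,\mathcal O_X)=A/\pi$, with zero Frobenius. The sequence $0\to\alpha_p\to\mathbb G_a\to\mathbb G_a\to0$ gives $\operatorname{Tors}(\alpha_p)\cong A/\pi$ as an $A$-module. But $\operatorname{Hom}(\Pi,\alpha_p)\subset A[\Pi]$ is torsion-free for every flat $\Pi$. Hence $X$ has no fundamental group scheme.
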